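\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{tablesymb}[theorem]{Table of Symbols}
\newtheorem*{thmRam}{Theorem~\ref{T:Ram}}
\newtheorem*{thmCount}{Theorem~\ref{T:Count}}
\newtheorem*{corRank}{Corollary~\ref{C:Rank}}
\newtheorem*{thmEnergy}{Theorem~\ref{T:Energy}}
\newtheorem*{corAlt}{Corollary~\ref{C:Alt}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\oK}{\overline{K}}
\newcommand{\hh}{\hat h}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

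\begin{document}

\title[Lehmer's problem in finite characteristic]{Lehmer's Problem for Drinfeld Modules of Finite Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the canonical height on a non-isotrivial Drinfeld module of finite characteristic and arbitrary rank $r$ over a global function field. Using inseparability, we show that points of small height are almost orthogonal for a natural energy pairing. We prove Lehmer's inequality $\hh(x)\geq c/d$ for all separable points of degree $d$, except those generating fields which are almost unramified outside a fixed finite set of places. For points with alternating or symmetric Galois group we prove $\hh(x)\geq c/d^2$, with an exponent independent of the rank. We also show that a field of degree $d$ contains only $O(d)$ points of height at most $c/d$. Hence Lehmer's inequality holds up to $d^\varepsilon$ outside a submodule of bounded rank.
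\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}
Much of the arithmetic of the Carlitz module and its generalizations is carried by algebraic points. Anderson and Thakur \cite{AT90} realized Carlitz zeta values as coordinates of logarithms of such points, and Green \cite{Green} did the same for certain Goss zeta values of elliptic curves. The size of an algebraic point of a Drinfeld module is measured by the canonical height $\hh$ of Denis \cite{Denis92}. The basic open question about it is the analogue of Lehmer's conjecture: for a Drinfeld module over a global function field $K$, is there a constant $c>0$ such that
\begin{equation}\label{Lehmer}
\hh(x)\geq \frac{c}{[K(x):K]}
\end{equation}
for every non-torsion point $x$?

In generic characteristic, Denis proved \eqref{Lehmer} up to logarithmic factors for separable points of the Carlitz module, following Dobrowolski \cite{Dob79}. Further bounds are due to Demangos \cite{Dem18} and to Bosser and Galateau \cite{BG19}. Ghioca \cite{Gh07a}, \cite{Gh07b} took up the question in finite characteristic and obtained bounds $c/[K(x):K]^k$, with $k$ depending on the module. Dobrowolski's method needs an endomorphism which reduces to a power of Frobenius at some place (see also \cite{Mello}), and a Drinfeld module of higher rank need not have one. In this paper we treat modules of finite characteristic and any rank without such a hypothesis. The modules of \cite{AT90} and \cite{Green} have generic characteristic and are not covered by our results.

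To state the results, let $\bA$ be the ring of functions regular away from one place on a smooth projective curve over $\F_q$. Let $\rho:\bA\to K[\tau]$ be a Drinfeld module of rank $r$ and finite characteristic. We assume that $\rho$ is not isotrivial, that is, not isomorphic over $\oK$ to a module defined over $\overline{\F}_q$. In the isotrivial case \eqref{Lehmer} is elementary (Remark \ref{R:iso}). In \S\ref{S:Background} we attach to $\rho$ a finite set of places $S$, a power $Q$ of $q$ and a constant $C>0$, all explicit. For a finite separable extension $L/K$ with discriminant $\mathfrak d_{L/K}$, put
\[
\delta(L)=\frac{1}{[L:K]}\sum_{v\notin S}\deg(v)\ord_v(\mathfrak d_{L/K}).
\]
This is the logarithm of the root discriminant of $L$ away from $S$.

\begin{thmRam}
Let $x$ be separable of degree $d$ over $K$ and let $\delta=\delta(K(x))$. Then
\[
\hh(x)\geq \frac{\delta}{8d}\,\min\Bigl(1,\frac{\delta}{2CQ}\Bigr)^{r-1}.
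\]
\end{thmRam}

Thus a sequence of separable counterexamples to \eqref{Lehmer} must have $\delta\to0$. Our other theorems make no assumption on ramification. In them, $d$ denotes the \emph{separable} degree, which only strengthens the statements.

\begin{thmCount}
There are constants $c_1,c_2>0$, depending only on $\rho$, such that for every finite extension $L/K$ of separable degree $d$,
\[
\#\{x\in L\mid \hh(x)\leq c_1/d\}\leq c_2d.
\]
\end{thmCount}

This is an analogue of Masser's counting theorem for elliptic curves \cite{Masser89}, with no logarithmic factor.

\begin{corRank}
For each $k\geq1$ there is $c=c(\rho,k)>0$ such that, for every finite extension $L/K$ of separable degree $d$, the points $x\in L$ with $\hh(x)<c\,d^{-1-r/k}$ generate an $\bA$-module of rank less than $k$. In particular, every non-torsion point with $d$ distinct conjugates has $\hh(x)\geq c(\rho,1)\,d^{-r-1}$.
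\end{corRank}

Next we remove the rank from the exponent when the conjugates of $x$ satisfy few additive relations. Let $E(x)$ be the number of quadruples $(y_1,y_2,y_3,y_4)$ of conjugates of $x$ for which $y_1-y_2-y_3+y_4$ is torsion.

\begin{thmEnergy}
For each $\kappa\geq1$ there is $c=c(\rho,\kappa)>0$ such that every non-torsion point $x$ with $d$ distinct conjugates and $E(x)\leq\kappa d^2$ satisfies $\hh(x)\geq c/d^2$.
\end{thmEnergy}

\begin{corAlt}
There is $c=c(\rho)>0$ such that $\hh(x)\geq c/d^2$ for every non-torsion point $x$ whose $d$ distinct conjugates are permuted by the Galois group as $A_d$ or $S_d$.
\end{corAlt}

The exponent $2$ is the one obtained by Hindry and Silverman \cite{HS90} for elliptic curves with non-integral $j$-invariant.

Our starting point is the familiar positivity of the energy of a finite set of points, which underlies Mahler's discriminant inequality \cite{Mahler64} and its dynamical versions \cite{Baker06}, \cite{FRL06}. As in \cite{FRL06}, we regularize the energy by replacing points with discs. Ordinarily these discs must shrink as the number of points grows. In finite characteristic there is a canonical radius at each place, and it has two useful properties, proved in \S\ref{S:Local}. Below this radius, an inseparable endomorphism multiplies the order of contact of two points by at least $Q$. Above it, the energy kernel can be approximated by kernels of finite rank. In \S\ref{S:Orth} the first property shows that small points are almost orthogonal, and in \S\ref{S:Ram} it gives Theorem \ref{T:Ram}. In \S\ref{S:Count} and \S\ref{S:Energy} we play almost orthogonality against the second property. We close with examples in \S\ref{S:Examples}.

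\begin{remark}
We do not prove \eqref{Lehmer} in full. Fields with $\delta(L)=0$ do contain points of small height. Moreover, \eqref{Lehmer} is false with the degree replaced by the separable degree, so the method of \S\ref{S:Count} and \S\ref{S:Energy} cannot reach it unaided. See Examples \ref{E:division} and \ref{E:insep}.
\end{remark}

\section{Background and notation}\label{S:Background}
Let $q$ be a power of the prime $p$. For $a\in\bA$ nonzero, put $|a|=\#(\bA/a\bA)$. Choose a generator $t$ of some positive power of the characteristic ideal of $\rho$, and write
\[
P(X)=\rho_t(X)=c_\ell X^{q^\ell}+\dots+c_nX^{q^n},\qquad c_\ell c_n\neq0.
\]
Then $q^n=|t|^r$, and $q^\ell$ is a positive integral power of $|t|$ (see \cite[\S4.5]{Goss}).

\begin{tablesymb}\textup{The following notation is fixed for the whole paper.}

\smallskip\noindent
\textup{\begin{tabular}{l l}
$D=q^n$, $Q=q^\ell$ & the degree and inseparable degree of $P$, so $1<Q\leq D\leq Q^r$\\
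$P^j$ & the $j$th iterate of $P$\\
$\Gamma$ & $\Aut(\oK/K)$, with its Haar probability measure $d\sigma$\\
$|\cdot|_v$ & the absolute value with $\log|a|_v=-\deg(v)\ord_v(a)$ on $K$\\
$\Omega_v$ & an algebraic closure of $K_v$, with a fixed embedding $\oK\subset\Omega_v$\\
$S$ & the places where some $c_i$ has a pole or $c_\ell c_n$ is not a unit
\end{tabular}}
\end{tablesymb}

Given a function $f_v$ on $\Omega_v$ for each place $v$, we drop the subscript to denote the global function
\begin{equation}\label{global}
f(z)=\sum_v\int_\Gamma f_v(\sigma z)\,d\sigma,\qquad z\in\oK.
\end{equation}
Each integral is an average over the distinct conjugates of $z$. For $f_v=\log^+|\cdot|_v$ this gives the Weil height $h$. For $f_v=\log|\cdot|_v$ it gives $0$, by the product formula. The canonical height $\hh(z)=\lim_j D^{-j}h(P^jz)$ arises in this way from the local heights
\[
\hh_v(z)=\lim_{j\to\infty}D^{-j}\log^+|P^jz|_v\geq0.
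\]
We use the following facts from \cite{Denis92} and \cite{Poonen95}. The height $\hh$ vanishes exactly on the torsion points, and
\[
\hh(\rho_az)=|a|^r\hh(z),\qquad \hh(z\pm z')\leq\hh(z)+\hh(z').
\]
If $z$ has at most $d$ distinct conjugates, then \eqref{global} shows that
\begin{equation}\label{sup}
\hh_v(\sigma z)\leq d\,\hh(z)\qquad\text{for all $v$ and $\sigma$.}
\end{equation}

Choose $\gamma\in\oK$ with $\gamma^{D-1}=c_n$, and put $\|z\|_v=|c_n|_v^{1/(D-1)}|z|_v=|\gamma z|_v$. These norms also satisfy the product formula. In the coordinate $\gamma X$ the polynomial $P$ becomes monic. Let $b_{i,v}=|c_i\gamma^{1-q^i}|_v$ be the absolute values of its coefficients, and define
\[
\pi_v(s)=\max_{\ell\leq i\leq n}b_{i,v}s^{q^i},\qquad s>0.
\]
Because $\ell\geq1$, the ratio $\pi_v(s)/s$ increases strictly from $0$ to $\infty$. So $\pi_v$ has a unique positive fixed point
\[
s_v=\min_{c_i\neq0}b_{i,v}^{-1/(q^i-1)}\leq1,
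\]
and
\begin{equation}\label{pi}
\pi_v(us_v)\leq u^Qs_v\quad(0<u\leq1),\qquad \pi_v(us_v)\geq u^Qs_v\quad(u\geq1).
\end{equation}
For $v\notin S$ we have $s_v=1$, $\|\cdot\|_v=|\cdot|_v$ and $\hh_v=\log^+|\cdot|_v$. Finally we set
\[
C=\sum_v\log(1/s_v).
\]

\begin{remark}\label{R:iso}
If $C=0$, then all $b_{i,v}\leq1$, so $\gamma P(\gamma^{-1}X)$ has coefficients in $\overline{\F}_q$. The same is then true of the additive polynomials commuting with it, and $\rho$ is isotrivial. For a module over $\overline{\F}_q$ the canonical height is the Weil height, and \eqref{Lehmer} only says that a non-constant function has a pole. Under our standing assumption we therefore have $C>0$.
\end{remark}

We call an even real function $f$ on an abelian group \emph{positive definite} if $\sum_{z,z'}u(z)u(z')f(z-z')\geq0$ for every finitely supported real function $u$.

\section{Decomposition of the local heights}\label{S:Local}
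For $z\in\Omega_v$ define
\[
g_v(z)=\hh_v(z)-\log\max(\|z\|_v,s_v),
\]
and for $z\neq0$ define the contact function
\[
N_v(z)=\log^+\bigl(s_v/\|z\|_v\bigr).
\]
Then $g_v(0)=\log(1/s_v)$, and for $z\neq0$ we have
\begin{equation}\label{localdec}
\hh_v(z)-\log\|z\|_v=g_v(z)+N_v(z).
\end{equation}
If $s_v=1$, then all $b_{i,v}\leq1$, so $\hh_v=\log^+\|\cdot\|_v$ and $g_v=0$.

\begin{lemma}\label{L:contact}
If $Pz\neq0$, then $N_v(Pz)\geq Q\,N_v(z)$.
\end{lemma}
\begin{proof}
We may assume that $\|z\|_v=us_v$ with $u<1$. Then $\|Pz\|_v\leq\pi_v(us_v)\leq u^Qs_v$ by \eqref{pi}.
\end{proof}

\begin{proposition}\label{P:local}
For every $\varepsilon>0$ there are positive definite functions $g_v'$, $g_v''$ on $\Omega_v$, an integer $m_v\geq1$ and a number $\eta_v>0$ with the following properties.
\begin{enumerate}
\item[(a)] We have $g_v=g_v'+g_v''$ and $g_v''(0)\leq\varepsilon$.
\item[(b)] For any points $z_1,\dots,z_k\in\Omega_v$ with $\hh_v(z_i)\leq\eta_v$, the matrix $\bigl(g_v'(z_i-z_j)\bigr)_{i,j}$ has rank at most $m_v$.
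\end{enumerate}
\end{proposition}
\begin{proof}
We work in the coordinate $\gamma X$, so that $P$ is monic and $\|\cdot\|_v$ is the absolute value $|\cdot|$. Let $B(s)=\{z\in\Omega_v\mid |z|\leq s\}$, which is a subgroup of $\Omega_v$. The Newton polygon of $P(X)-w$ shows that
\begin{equation}\label{onto}
P(B(s))=B(\pi_v(s)).
\end{equation}
Choose $s^*>s_v$ with $\log(s^*/s_v)=\varepsilon$. Choose $R>\max(1,s^*)$ so large that $|Pz|=|z|^D$ whenever $|z|>R$. Then $\hh_v(z)=\log|z|$ for $|z|>R$, and the finite groups $T_j=\ker P^j$ all lie in $B(R)$.

By \eqref{onto}, $P^j$ maps $z+B(s_v)$ onto $P^jz+B(s_v)$. Since $s_v\in|\Omega_v^\times|$, the maximum of a polynomial on $z+B(s_v)$ is its Gauss norm, which is multiplicative. Every root of $P^j$ has multiplicity $D^j/\#T_j$, so
\[
D^{-j}\log\max(|P^jz|,s_v)=\frac1{\#T_j}\sum_{\xi\in T_j}\log\max(|z-\xi|,s_v).
\]
The left side tends to $\hh_v(z)$. For $\xi\in B(R)$ we have
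\[
\log\frac{\max(|z-\xi|,s_v)}{\max(|z|,s_v)}=\int_{s_v}^R\bigl(\one_{B(s)}(z)-\one_{B(s)}(z-\xi)\bigr)\frac{ds}{s}.
\]
Therefore
\begin{equation}\label{integral}
g_v(z)=\lim_{j\to\infty}\int_{s_v}^R k_{j,s}(z)\frac{ds}{s},\qquad
k_{j,s}(z)=\one_{B(s)}(z)-\frac1{\#T_j}\sum_{\xi\in T_j}\one_{B(s)}(z-\xi).
\end{equation}
Averaging over translations by $T_j$ is an orthogonal projection on $\ell^2(\Omega_v/B(s))$, and $k_{j,s}(z-z')$ is the matrix of the complementary projection. Hence $k_{j,s}$ is positive definite and $|k_{j,s}|\leq1$.

Let $s>s_v$. By \eqref{pi} there is $j(s)$ such that the $j(s)$th iterate of $\pi_v$ takes $s$ beyond $R$. Then \eqref{onto} gives
\begin{equation}\label{cover}
P^{j(s)}z\in B(R)\quad\Longrightarrow\quad z\in T_{j(s)}+B(s).
\end{equation}
This applies to every element of every $T_j$. So the image of $T_j$ in $\Omega_v/B(s)$ is the same for all $j\geq j(s)$, and $k_{j,s}$ equals a fixed function $k_s$ for those $j$. By dominated convergence in \eqref{integral}, the functions
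\[
g_v'=\int_{s^*}^Rk_s\frac{ds}{s},\qquad g_v''=\int_{s_v}^{s^*}k_s\frac{ds}{s}
\]
are positive definite and satisfy (a).

Put $m_v=D^{j(s^*)}$ and $\eta_v=m_v^{-1}\log R$. If $\hh_v(z)\leq\eta_v$, then $\hh_v(P^{j(s^*)}z)\leq\log R$, so $P^{j(s^*)}z\in B(R)$. By \eqref{cover}, such points fall into at most $m_v$ cosets of $B(s^*)$. Since $g_v'$ is invariant under translation by $B(s^*)$, the matrix in (b) has at most $m_v$ distinct rows.
\end{proof}

\section{Almost orthogonality of small points}\label{S:Orth}
Let $g$ and $N$ be the global functions attached to $(g_v)$ and $(N_v)$ by \eqref{global}. From \eqref{localdec} and the product formula we get
\[
g(0)=C,\qquad g(z)=\hh(z)-N(z)\quad(z\neq0).
\]
For finitely supported real functions $u,w$ on $\oK$, define the energy pairing
\[
\langle u,w\rangle=\sum_{z,z'}u(z)w(z')g(z-z').
\]
It is positive semidefinite by Proposition \ref{P:local}, because each $\sigma\in\Gamma$ is additive. Writing $\|u\|_1$ and $\|u\|_2$ for the usual norms, we have
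\begin{equation}\label{identity}
\langle u,u\rangle=C\|u\|_2^2+\sum_{z\neq z'}u(z)u(z')\bigl(\hh(z-z')-N(z-z')\bigr).
\end{equation}
In particular, if $u\geq0$ is supported on points of height at most $\eta$, then
\begin{equation}\label{basic}
\langle u,u\rangle+\sum_{z\neq z'}u(z)u(z')N(z-z')\leq C\|u\|_2^2+2\eta\|u\|_1^2,
\end{equation}
and both terms on the left are non-negative. The constant $C$ does not change when we apply $P$ to the points, whereas $N$ grows. This is the source of the next result.

\begin{proposition}\label{P:orth}
Let $Z\subset\oK$ be a finite set of points of height at most $\eta$ on which $P^j$ is injective. Then every real function $u$ supported on $Z$ satisfies
\[
\bigl|\langle u,u\rangle-C\|u\|_2^2\bigr|\leq\bigl(CQ^{-j}+4D^j\eta\,\#Z\bigr)\|u\|_2^2.
\]
In particular, $\langle u,u\rangle\geq\frac C2\|u\|_2^2$ if $P^2$ is injective on $Z$ and $\eta\,\#Z\leq C/(16D^2)$.
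\end{proposition}
\begin{proof}
Transport $|u|$ to the set $P^jZ$, whose points have height at most $D^j\eta$. Lemma \ref{L:contact} and \eqref{basic} give
\[
Q^j\sum_{z\neq z'}|u(z)u(z')|\,N(z-z')\leq C\|u\|_2^2+2D^j\eta\|u\|_1^2.
\]
The terms of \eqref{identity} involving $\hh$ contribute at most $2\eta\|u\|_1^2$ in absolute value. The first claim follows since $\|u\|_1^2\leq\#Z\,\|u\|_2^2$. For the second, take $j=2$ and use $Q^2\geq4$.
\end{proof}

We next globalize Proposition \ref{P:local}. Let $S_0$ be the finite nonempty set of places with $s_v<1$. Given $\varepsilon>0$, apply the proposition with $\varepsilon/\#S_0$ at each $v\in S_0$, and put $g_v'=g_v''=0$ elsewhere. We obtain
\begin{equation}\label{split}
g=g'+g'',\qquad g''(0)\leq\varepsilon,\qquad m(\varepsilon):=\sum_{v\in S_0}m_v,\qquad \eta(\varepsilon):=\min_{v\in S_0}\eta_v.
\end{equation}
Correspondingly, $\langle\ ,\ \rangle$ is the sum of two positive semidefinite pairings $\langle\ ,\ \rangle'$ and $\langle\ ,\ \rangle''$. We combine this splitting with Proposition \ref{P:orth} through the following standard fact.

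\begin{lemma}\label{L:trace}
Let $M'$ and $M''$ be positive semidefinite real symmetric $k\times k$ matrices such that $M'+M''\geq\frac C2I$ and $\tr M''\leq\frac C4k$. Then $k\leq2\rank M'$.
\end{lemma}
\begin{proof}
On the kernel of $M'$ the quadratic form $M''$ is at least $\frac C2I$. Hence $\frac C2(k-\rank M')\leq\tr M''\leq\frac C4k$.
\end{proof}

\section{Lehmer's inequality in ramified extensions}\label{S:Ram}
At a ramified place, distinct conjugates are in contact. We now amplify this contact by means of Lemma \ref{L:contact}.

\begin{theorem}\label{T:Ram}
Let $x$ be separable of degree $d$ over $K$ and let $\delta=\delta(K(x))$. Then
\[
\hh(x)\geq \frac{\delta}{8d}\,\min\Bigl(1,\frac{\delta}{2CQ}\Bigr)^{r-1}.
\]
\end{theorem}
\begin{proof}
We may assume that $\delta>0$. Let $Y$ be the set of conjugates of $x$ and let $v\notin S$. Scale the minimal polynomial $f=f_dX^d+\dots+f_0$ of $x$ to be primitive at $v$. By Gauss's lemma, $-\log|f_d|_v=\sum_{y\in Y}\hh_v(y)$. The elements
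\[
1,\quad f_dx,\quad f_dx^2+f_{d-1}x,\quad\dots,\quad f_dx^{d-1}+\dots+f_2x
\]
are integral at $v$, and their discriminant is $\pm f_d^{2d-2}\prod_{y\neq y'}(y-y')$. Hence
\[
\deg(v)\ord_v(\mathfrak d_{K(x)/K})\leq(2d-2)\sum_{y\in Y}\hh_v(y)+\sum_{y\neq y'}N_v(y-y').
\]
Summing over $v\notin S$ gives
\begin{equation}\label{disc}
d\,\delta\leq2d^2\hh(x)+\Sigma,\qquad \Sigma:=\sum_{v\notin S}\sum_{y\neq y'}N_v(y-y').
\end{equation}

Fix $j\geq0$ and let $Z=P^jY$ and $e=\#Z$. As $\Gamma$ is transitive on $Y$, each fibre of $Y\to Z$ has $d/e$ elements. For $v\notin S$ the polynomial $P^j$ is $v$-integral, and its lowest and highest nonzero coefficients are units. So its nonzero roots have absolute value $1$, and distinct points of one fibre are at distance $1$.

Pairs within a fibre therefore contribute nothing to $\Sigma$. Moreover, a given $y\in Y$ is at distance less than $1$ from at most one point of any other fibre. By Lemma \ref{L:contact}, the pairs lying over $(z,z')$ with $z\neq z'$ contribute at most $(d/e)Q^{-j}N_v(z-z')$ at the place $v$. Since $Z$ is stable under $\Gamma$, inequality \eqref{basic} for $u=\one_Z$ gives
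\[
\Sigma\leq\frac de\,Q^{-j}\sum_{z\neq z'}N(z-z')\leq\frac de\,Q^{-j}\bigl(Ce+2e^2D^j\hh(x)\bigr).
\]
Substituting this into \eqref{disc}, and using $e\leq d$ and $1\leq D/Q\leq Q^{r-1}$, we find
\[
\delta\leq CQ^{-j}+4Q^{j(r-1)}d\,\hh(x).
\]
Take the least $j\geq0$ with $CQ^{-j}\leq\delta/2$. Then $Q^j\leq\max(1,2CQ/\delta)$, and the theorem follows.
\end{proof}

\section{Counting points of small height}\label{S:Count}

\begin{theorem}\label{T:Count}
There are constants $c_1,c_2>0$, depending only on $\rho$, such that for every finite extension $L/K$ of separable degree $d$,
\[
\#\{x\in L\mid \hh(x)\leq c_1/d\}\leq c_2d.
\]
\end{theorem}
\begin{proof}
Use the splitting \eqref{split} with $\varepsilon=C/4$, write $m=m(\varepsilon)$, and put
\[
c_1=\min\Bigl(\eta(\varepsilon),\frac{C}{48mD^2}\Bigr),\qquad c_2=3mD^2.
\]
Suppose that $L$ contains more than $c_2d$ points of height at most $c_1/d$. The fibres of $P^2$ have at most $D^2$ elements, so we can select a set $Z$ of exactly $3md$ of these points on which $P^2$ is injective. Consider the matrices
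\[
M'=\bigl(g'(z-z')\bigr)_{z,z'\in Z},\qquad M''=\bigl(g''(z-z')\bigr)_{z,z'\in Z}.
\]
Proposition \ref{P:orth} gives $M'+M''\geq\frac C2I$, and $\tr M''=g''(0)\,\#Z\leq\frac C4\#Z$. On the other hand,
\[
M'=\frac1d\sum_{v\in S_0}\sum_{\sigma}\bigl(g_v'(\sigma z-\sigma z')\bigr)_{z,z'\in Z},
\]
where $\sigma$ runs over the $d$ embeddings of $L$ into $\oK$ over $K$. By \eqref{sup} we have $\hh_v(\sigma z)\leq c_1\leq\eta_v$ for all $z\in Z$. So $\rank M'\leq md$ by Proposition \ref{P:local}(b). Lemma \ref{L:trace} now gives $3md\leq2md$, a contradiction.
\end{proof}

\begin{corollary}\label{C:Rank}
For each $k\geq1$ there is $c=c(\rho,k)>0$ such that, for every finite extension $L/K$ of separable degree $d$, the points $x\in L$ with $\hh(x)<c\,d^{-1-r/k}$ generate an $\bA$-module of rank less than $k$. In particular, every non-torsion point with $d$ distinct conjugates has $\hh(x)\geq c(\rho,1)\,d^{-r-1}$.
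\end{corollary}
\begin{proof}
By Riemann--Roch there is $c_0\in(0,1]$ such that, for all $T\geq1$, at least $c_0T$ nonzero elements $a\in\bA$ have $|a|\leq T$. Let $x_1,\dots,x_k\in L$ be linearly independent over $\bA$ and of height at most $\eta$. Take $T=2c_0^{-1}(c_2d)^{1/k}$. The sums $\sum_i\rho_{a_i}(x_i)$ with $|a_i|\leq T$ give more than $c_2d$ points of $L$, each of height at most $kT^r\eta$. By Theorem \ref{T:Count} we have $kT^r\eta>c_1/d$, that is, $\eta>c\,d^{-1-r/k}$ for a constant $c=c(\rho,k)>0$.
\end{proof}

\section{Points with few additive relations}\label{S:Energy}
The rank bound in \S\ref{S:Count} had a factor $d$, coming from the embeddings of $L$. For Galois invariant functions this factor disappears, so a bounded number of multiples of $x$ suffices. The price is that the trace of $M''$ is no longer controlled by $g''(0)$ alone. We bound it by applying \eqref{basic} to the differences of the conjugates.

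\begin{theorem}\label{T:Energy}
For each $\kappa\geq1$ there is $c=c(\rho,\kappa)>0$ such that every non-torsion point $x$ with $d$ distinct conjugates and $E(x)\leq\kappa d^2$ satisfies $\hh(x)\geq c/d^2$.
\end{theorem}
\begin{proof}
Choose $\varepsilon>0$ with $\varepsilon(C\kappa^2+1)\leq(C/4)^2$, and use the splitting \eqref{split}. Put
\[
k=2m(\varepsilon)+1,\qquad J=k+2,\qquad \eta=D^{J(1+\log_2\kappa)}\,\hh(x).
\]
The ratio $\eta/\hh(x)$ depends only on $\rho$ and $\kappa$. So it is enough to derive a contradiction from the assumption
\begin{equation}\label{small}
\eta\,d^2\leq\min\Bigl(\frac14,\ \eta(\varepsilon),\ \frac{C}{16kD^2}\Bigr).
\end{equation}

We first find a range of iterates in which no two conjugates are identified. Let $Y$ be the set of conjugates of $x$ and let $d_i=\#P^iY$. By transitivity, $d_{i+1}$ divides $d_i$. There are $d^2/d_i$ pairs $(y,y')\in Y^2$ with $P^iy=P^iy'$, and any two such pairs form a quadruple counted by $E(x)$. Thus $(d^2/d_i)^2\leq\kappa d^2$, that is,
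\begin{equation}\label{di}
d^2\leq\kappa d_i^2.
\end{equation}
So the sequence $d_i$ drops at most $\frac12\log_2\kappa$ times. Hence there is $i_0$ with $0\leq i_0\leq J\log_2\kappa$ and $d_{i_0}=d_{i_0+J}$. Call this common value $e$, and set
\[
Y_i=P^{i_0+i}Y,\qquad u_i=e^{-1/2}\one_{Y_i}\qquad(0\leq i<k).
\]

The points of $Y_i$ have height $D^{i_0+i}\hh(x)\leq\eta$. Since $\hh(x)>0$, these heights are distinct for distinct $i$. So the sets $Y_i$ are disjoint, $P^2$ is injective on their union, and the $u_i$ are orthonormal. Define
\[
M'=\bigl(\langle u_i,u_j\rangle'\bigr)_{0\leq i,j<k},\qquad M''=\bigl(\langle u_i,u_j\rangle''\bigr)_{0\leq i,j<k}.
\]
The union of the $Y_i$ has at most $kd$ points, so Proposition \ref{P:orth} and \eqref{small} give $M'+M''\geq\frac C2I$.

Next we bound the rank of $M'$. Each $u_i$ is invariant under $\Gamma$, so the integral in \eqref{global} can be dropped:
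\[
\langle u_i,u_j\rangle'=\sum_{v\in S_0}\sum_{z,z'}u_i(z)u_j(z')g_v'(z-z').
\]
By \eqref{sup} and \eqref{small}, all the points involved satisfy $\hh_v(z)\leq d\eta\leq\eta_v$. Proposition \ref{P:local}(b) then gives $\rank M'\leq m(\varepsilon)$.

It remains to bound the diagonal of $M''$. Fix $i$, and let $w(z)$ be the number of pairs $(y,y')\in Y_i^2$ with $y-y'=z$. Then $w$ is supported on points of height at most $2\eta$, and $\|w\|_1=e^2$. The quantity $\|w\|_2^2$ counts the solutions of $y_1-y_2=y_3-y_4$ in $Y_i$. Each solution lifts to a quadruple counted by $E(x)$, so by \eqref{di}
\[
\|w\|_2^2\leq E(x)\leq\kappa d^2\leq\kappa^2e^2.
\]
From \eqref{basic} and \eqref{small} we obtain
\[
\langle w,w\rangle''\leq\langle w,w\rangle\leq C\kappa^2e^2+4\eta e^4\leq(C\kappa^2+1)e^2.
\]
The Cauchy--Schwarz inequality for $\langle\ ,\ \rangle''$ now gives
\[
\langle u_i,u_i\rangle''=\frac1e\sum_zw(z)g''(z)=\frac1e\langle w,\one_{\{0\}}\rangle''
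\leq\frac1e\sqrt{g''(0)\,\langle w,w\rangle''}\leq\frac C4.
\]
Thus $\tr M''\leq\frac C4k$. Lemma \ref{L:trace} yields $k\leq2m(\varepsilon)$, contrary to the choice of $k$.
\end{proof}

We now check the hypothesis for large Galois groups.

\begin{lemma}\label{L:Alt}
Suppose that $x$ has $d\geq\max(5,r+3)$ distinct conjugates and that $\Gamma$ permutes them as $A_d$ or $S_d$. Then $E(x)\leq3d^2$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of conjugates, let $F$ be any field, and let $(e_y)$ be the standard basis of $F^Y$. We claim that a $\Gamma$-stable subspace $W\subset F^Y$ which contains a non-constant vector $a$ contains every $e_y-e_{y'}$. Some $3$-cycle $\sigma$ moves $a$, so $b=a-\sigma a$ is a nonzero element of $W$ supported on at most three points. Choose $y$ in its support and $y'$ outside it. The action is $3$-transitive, so some $\sigma'$ sends $y$ to $y'$ and fixes the rest of the support. Then $b-\sigma'b$ is a nonzero multiple of $e_y-e_{y'}$, and the claim follows by $2$-transitivity.

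Next we show that the differences $y-y'$ are not all torsion. Otherwise they generate a finite nonzero $\bA$-module $T$. Choose a maximal ideal $\fq$ with $T/\fq T\neq0$, and let $F=\bA/\fq$. Then
\[
\dim_FT/\fq T=\dim_FT[\fq]\leq r.
\]
The map $\sum a_ye_y\mapsto\sum\rho_{a_y}(y)$ induces a $\Gamma$-equivariant surjection from the sum-zero subspace of $F^Y$ onto $T/\fq T$. By the claim its kernel consists of constant vectors. So $d-2\leq r$, contrary to our hypothesis.

Finally, let $W\subset\F_p^Y$ be the space of vectors $a$ for which $\sum a_yy$ is torsion. By the two preceding paragraphs, $W$ consists of constant vectors. As $d\geq5$, any quadruple counted by $E(x)$ therefore has $e_{y_1}-e_{y_2}-e_{y_3}+e_{y_4}=0$ in $\F_p^Y$. Its entries are then equal in pairs, which leaves at most $3d^2$ possibilities.
\end{proof}

\begin{corollary}\label{C:Alt}
There is $c=c(\rho)>0$ such that $\hh(x)\geq c/d^2$ for every non-torsion point $x$ whose $d$ distinct conjugates are permuted by the Galois group as $A_d$ or $S_d$.
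\end{corollary}
\begin{proof}
For $d\geq\max(5,r+3)$, combine Lemma \ref{L:Alt} with Theorem \ref{T:Energy}. The finitely many smaller values of $d$ are covered by Corollary \ref{C:Rank}.
\end{proof}

\section{Examples}\label{S:Examples}
\begin{example}\label{E:rankthree}
Let $\bA=\F_q[t]$, $K=\F_q(\theta)$ and $\rho_t=\theta\tau+\tau^2+\tau^3$. The coefficient of $\tau^2$ vanishes nowhere, so $\rho$ has no place of supersingular reduction. Here $S=\{0,\infty\}$ and $Q=q$. The only place with $s_v<1$ is $\infty$, and $C=1/(q-1)$. For $x$ separable of degree $d$ with $\delta=\delta(K(x))\leq2$, Theorem \ref{T:Ram} reads
\[
\hh(x)\geq\frac{(q-1)^2}{32q^2}\cdot\frac{\delta^3}{d}.
\]
\end{example}

\begin{example}\label{E:division}
Keep the module of Example \ref{E:rankthree}. Fix a separable non-torsion point $y$, and let $\rho_a(x)=y$ with $t\nmid a$. Then $x$ is separable of degree $d\leq|a|^3[K(y):K]$, and $\hh(x)=|a|^{-3}\hh(y)$. So $d\,\hh(x)$ stays bounded as $|a|\to\infty$, while $d\to\infty$ by Corollary \ref{C:Rank}. If $\delta(K(y))>0$, then $\delta(K(x))\geq\delta(K(y))>0$. Thus the dependence on $d$ in Theorem \ref{T:Ram} is optimal.

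If instead $y\in\F_q[\theta]$, then $\rho_a(X)-y$ has constant leading coefficient and nonzero constant derivative, so $\delta(K(x))=0$. Hence points of arbitrarily small height occur in the fields about which Theorem \ref{T:Ram} says nothing.
\end{example}

\begin{example}\label{E:insep}
Let $\rho$ be any module as in \S\ref{S:Intro}, let $y\in K$ be non-torsion, and let $P^jx=y$. Then $x$ has $d\leq(D/Q)^j$ distinct conjugates and height $D^{-j}\hh(y)$, so $d\,\hh(x)\to0$ as $j\to\infty$. For $\rho_t=\theta\tau+\tau^2$ we even get $\hh(x)\leq\hh(y)/d^2$. Thus no lower bound in terms of the number of distinct conjugates can hold for all modules and all non-torsion points with an exponent smaller than $2$. We do not know whether the hypothesis on $E(x)$ in Theorem \ref{T:Energy} can be removed.
\end{example}

\end{document}
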